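\documentclass[preprint,amsmath,amssymb,aps,eqsecnum]{revtex4}

\begin{document}

\title{Decoherence in Arbitrary Potentials: the Exact Limit on
Interference in a Dissipative Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Exact results for the decay of two-slit interference, with particle and
heat bath entangled at all times, have been confined to linear motion.
Here we allow arbitrary potentials. We obtain (a) an exact formula for the
largest fringe visibility that any potential, anharmonic or time
dependent, can produce in a given time window, for any bath, temperature
and slit separation; it reduces to the Ford--Lewis--O'Connell result when
the window shrinks to a point, (b) a necessary and sufficient condition on
the bath for all of the equilibrium coherence to be recoverable, (c) a
closed form for the Ohmic bath, which shows that exactly half of the
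zero-temperature decay exponent is irreversible, and (d) a time-dependent
bound for a particle initially in equilibrium in an arbitrary anharmonic
trap, with a coherence length independent of the trap. No expansion in the
coupling or in the potential is made.
\end{abstract}

\pacs{03.65.Yz, 05.40.-a, 05.30.-d}
\maketitle

\section{Introduction}

Interference experiments on nanostructures and on trapped massive
particles share two features. The particle is entangled with its
environment before the experiment begins, and it moves in a potential that
is seldom flat or harmonic.

The first feature is well understood. Ford, Lewis and O'Connell
\cite{flo01} found the attenuation coefficient of the fringes for a free
particle in an arbitrary linear passive bath. There are extensions to zero
temperature \cite{fo03}, to the oscillator \cite{fo07} and to a uniform
force \cite{zuo}. The free-particle formula is the central result of
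O'Connell's survey \cite{source}, which names three remaining problems:
general potentials, baths with memory, and separations so small that
short-time approximations fail.

Less is known about the second feature. The potential can be neglected
when decoherence is much faster than the motion \cite{strunz}, and optimal
driving has been studied numerically \cite{schmidt}. Visibility is limited
by the which-path information in the environment \cite{englert}, and
Jakubec and Sinha \cite{jakubec} give a recent form of this bound for
initially uncorrelated states. That information depends on the potential,
however, and some of it can be taken back, as Unruh emphasized
\cite{unruh}. The closest work on how much can be taken back is by
Danielson, Kudler-Flam, Satishchandran and Wald \cite{dksw}. They consider
a superposition of prescribed classical sources near a Killing horizon and
find its best continuation among coherent states of the field.

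We ask how much interference \emph{any} potential can produce when the
particle is itself a damped quantum system in equilibrium with the bath.
The equation of motion is then nonlinear, but the question has an exact
answer in terms of the two functions that describe the free particle.

In Sec.~II we set out the model and the measure of visibility. In Sec.~III
we find the wave packet spreading and the fringes produced by harmonic
focusing. In Sec.~IV we prove that no other potential does better [see
(\ref{main}) below] and examine baths with memory. Sec.~V solves the Ohmic
case at all temperatures [see (\ref{ohmic}) below]. In Sec.~VI an
arbitrary potential is also present in the initial equilibrium [see
(\ref{trap}) below], and Sec.~VII contains our conclusions.

\section{Fundamentals}

We use the independent-oscillator model \cite{flo88},
\begin{equation}
H_0=\frac{p^2}{2m}+\sum_j\left[\frac{p_j^2}{2m_j}
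+\frac12m_j\omega_j^2(q_j-x)^2\right],
\end{equation}
and its continuum limits. Throughout, $x(t)$ evolves with $H_0$, and
$x=x(0)$. Thus $x(t)$ obeys the quantum Langevin equation with memory
function $\mu(t)=\sum_jm_j\omega_j^2\cos\omega_jt$ for $t>0$. Its response
function is $\alpha(z)=[-mz^2-iz\tilde\mu(z)]^{-1}$, where $\tilde\mu$ is
the Fourier transform of $\mu$.

Let $d\varrho=(2/\pi)\,\omega\,{\rm Im}\,\alpha(\omega+i0^+)\,d\omega$,
including any delta functions. This is a positive measure on
$\omega\ge0$, of total mass $1/m$. The commutator is
$[x(t),x(t')]=i\hbar G(t'-t)$, and $G$ and the mean square displacement
$s$ are given by \cite{source}
\begin{equation}
G(t)=\int d\varrho\,\frac{\sin\omega t}{\omega},\qquad
s(t)=\hbar\int d\varrho\,\coth\frac{\hbar\omega}{2kT}\,
\frac{1-\cos\omega t}{\omega}. \label{Gs}
\end{equation}
Both are continuous, and $G(t)/t\to1/m$ as $t\to0$.

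A \emph{linear observable} is a finite real combination
$X=\sum_lu_lx(\tau_l)$ with $\tau_l\ge0$. We write $u=\sum_lu_l$ and
$Z=X-ux$. Then $[x,X]=iC$, and in equilibrium $Z$ is Gaussian with
variance $S$, where
\begin{equation}
C=\hbar\sum_lu_lG(\tau_l),\qquad
S=\frac12\sum_{l,l'}u_lu_{l'}
[s(\tau_l)+s(\tau_{l'})-s(\tau_l-\tau_{l'})]. \label{CS}
\end{equation}

As in \cite{flo01}, a slit acts at time $0$ on the equilibrium state of
the whole system. Its amplitude is
$f(x)=(2\pi\sigma^2)^{-1/4}e^{-x^2/4\sigma^2}$. Since
$e^{iX}=e^{iZ/2}e^{iux}e^{iZ/2}$ and $e^{iZ}xe^{-iZ}=x+C$, a Gaussian
integration gives the operator identity
\begin{multline}
\int dy\,f(x-y-y_1)\,e^{i(X-uy)}f(x-y-y_2)\\
=e^{iZ}\exp\left\{iu\frac{y_1+y_2}{2}-\frac{u^2\sigma^2}{2}
-\frac{(C+y_1-y_2)^2}{8\sigma^2}\right\}. \label{ident}
\end{multline}
For a free particle all positions $y$ of the apparatus are equivalent.
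Hence the states prepared by slits at $y_1$ and $y_2$ satisfy
\begin{equation}
\langle\psi_{y_1},e^{iX}\psi_{y_2}\rangle
=\exp\left\{iu\frac{y_1+y_2}{2}-\frac{u^2\sigma^2+S}{2}
-\frac{(C+y_1-y_2)^2}{8\sigma^2}\right\}. \label{char}
\end{equation}
We represent them as unit vectors in the Hilbert space determined by
(\ref{char}), which amounts to purifying the thermal state. Two slits a
distance $d$ apart correspond to $\psi_\pm=\psi_{\pm d/2}$.

Now let a potential $V(x,\tau)$ act during the window $t_0\le\tau\le t$,
after which the position is measured. The waiting time $t_0$ may be zero.
The measured operator is
\begin{equation}
x_V=U^\dagger x(t)U,\qquad
U={\cal T}\exp\left\{-\frac i\hbar\int_{t_0}^t
V(x(\tau),\tau)\,d\tau\right\}, \label{U}
\end{equation}
where ${\cal T}$ denotes time ordering.

Let ${\cal M}$ be the von Neumann algebra generated by the $e^{iX}$ with
all $\tau_l$ in the window. For bounded continuous $V$ the Dyson series
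converges, so $U\in{\cal M}$. We also admit every unbounded, singular or
impulsive potential whose propagator is a strong limit of these. Its
propagator again lies in ${\cal M}$.

For the state $\psi_++e^{i\theta}\psi_-$, the density on the screen is
proportional to $P_++P_-+2\,{\rm Re}(e^{i\theta}I)$. Here $P_\pm$ are the
one-slit densities and $I(x')=\langle\psi_+,\delta(x'-x_V)\psi_-\rangle$.
The attenuation coefficient of \cite{flo01,source} is
$a=|I|/\sqrt{P_+P_-}$. In a general potential it varies across the screen.
It also says little about decoherence where the two packets do not overlap
\cite{gobert}. We therefore weight it by the overlap and define the
\emph{visibility}
\begin{equation}
A=\int a\sqrt{P_+P_-}\,dx'=\int|I|\,dx'
=\sup_{|F|\le1}|\langle\psi_+,F(x_V)\psi_-\rangle|. \label{A}
\end{equation}
This is the usual contrast $2|I|/(P_++P_-)$, averaged with the density
$(P_++P_-)/2$. The last form, a supremum over complex functions $F$, also
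applies when there is no density.

\section{Harmonic Focusing and Wave Packet Spreading}

Suppose first that $x_V$ is a linear observable $X$. We replace $X$ in
(\ref{char}) by its multiples and take the Fourier transform. The $P_\pm$
are then Gaussians centered at $\pm ud/2$, with variance
\begin{equation}
w^2=u^2\sigma^2+\frac{C^2}{4\sigma^2}+S. \label{w}
\end{equation}
If $P_0$ is the centered Gaussian of this variance, the interference term
is $I(x')=A_XP_0(x')\exp(iCd\,x'/4\sigma^2w^2)$, where
\begin{equation}
A_X=\exp\left\{-\frac{d^2}{8\sigma^2}
+\frac{C^2d^2}{32\sigma^4w^2}\right\}
=\exp\left\{-\frac{d^2}{8(\sigma^2+\ell_X^2)}\right\},\quad
\ell_X^2=\frac{C^2}{4(u^2\sigma^2+S)}. \label{AX}
\end{equation}
We put $\ell_X=0$ when $C=0$. It follows that
\begin{equation}
A=A_X=a\,e^{-u^2d^2/8w^2},\qquad
a=\exp\left\{-\frac{Sd^2}{8\sigma^2w^2}\right\}. \label{a}
\end{equation}
For $X=x(t)$, Eqs.~(\ref{w}) and (\ref{a}) are the spreading and
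attenuation formulas of \cite{flo01,source}. (The factor $d^2$ is missing
from the latter as printed in \cite{source}.)

We next show that, for $t_0<t$, harmonic potentials realize a dense set of
linear observables, up to an irrelevant scale factor. Given $X$, add times
with zero weight until $t_0\le\tau_1<\dots<\tau_N=t$ and the gaps are so
small that $G(\tau_{l+1}-\tau_l)\ne0$. Each of the quantities
\begin{equation}
\xi_l=\sum_{l'>l}u_{l'}G(\tau_{l'}-\tau_l),\qquad l<N,
\end{equation}
is then a nonzero linear form in the weights. After an arbitrarily small
change of the weights and a rescaling, we may assume that all $\xi_l\ne0$
and that $u_N=1$.

Apply the thin lenses $V=\frac12\sum_{l<N}\kappa_lx^2\delta(\tau-\tau_l)$.
Then $U=U_{N-1}\cdots U_1$, with
$U_l=\exp[-i\kappa_lx(\tau_l)^2/2\hbar]$. For
$X'=\sum_{l'>l}u_{l'}x(\tau_{l'})$ the commutation relation gives
\begin{equation}
U_l^\dagger X'U_l=X'-\kappa_l\xi_l\,x(\tau_l).
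\end{equation}
With $\kappa_l=-u_l/\xi_l$, downward induction on $l$ gives $x_V=X$.

A lens is a strong limit of propagators of bounded continuous potentials.
To see this, truncate $x^2$ and spread the impulse over a short time. The
Dyson series converges term by term as that time shrinks, and the
truncation can then be removed. Finally, $A$ is lower semicontinuous in
$U$ by (\ref{A}), and $\ell_X$ is lower semicontinuous in the weights.
Therefore
\begin{equation}
\sup_VA\ge A_X\quad\text{for every $X$ in the window}. \label{lower}
\end{equation}

\section{Decoherence}

Our main result is that (\ref{lower}) cannot be improved.
\emph{For every bath, every $T\ge0$, all $\sigma,d>0$ and all
$0\le t_0\le t$,}
\begin{equation}
\sup_VA=\exp\left\{-\frac{d^2}{8[\sigma^2+\ell^2(t_0,t)]}\right\},
\label{main}
\end{equation}
\emph{where the recoverable coherence length $\ell$ is given by}
\begin{equation}
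\ell^2(t_0,t)=\sup\frac{\hbar^2\left[\sum_lu_lG(\tau_l)\right]^2}
{2\sum_{l,l'}u_lu_{l'}\left[2\sigma^2+s(\tau_l)+s(\tau_{l'})
-s(\tau_l-\tau_{l'})\right]}. \label{ell}
\end{equation}
\emph{The supremum in (\ref{ell}) is over real weights and finite sets of
times in $[t_0,t]$. The supremum in (\ref{main}) is approached by harmonic
lenses.}

For $t_0=t$ we have $\ell^2=\hbar^2G^2/4(\sigma^2+s)$. By (\ref{AX}) and
(\ref{a}), Eq.~(\ref{main}) is then the free-particle formula.

Since $\ell=\sup_X\ell_X$, only the upper bound remains to be proved. Let
$A_{\max}$ denote the right side of (\ref{main}). Because
$F(x_V)\in{\cal M}$, it suffices to show that
\begin{equation}
|\langle\psi_+,B\psi_-\rangle|\le A_{\max}\|B\|\qquad
\text{for all }B\in{\cal M}. \label{bound}
\end{equation}

Fix finitely many times in the window, and consider the linear observables
built from them. Let $W(X,X')$ be the symmetric bilinear form with
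$W(X,X)=w^2$. By (\ref{w}), $|C|\le2\sigma w$. There is therefore an
observable $L$ in this finite-dimensional space such that, for all $X$ in
it,
\begin{equation}
W(L,X)=\frac{Cd}{4\sigma^2},\qquad\text{and then}\qquad
W(L,L)=\max_X\frac{C^2d^2}{16\sigma^4w^2}.
\end{equation}
From (\ref{char}) and $e^{iL/2}e^{iX}e^{iL/2}=e^{i(X+L)}$ we obtain
\begin{align}
\langle\psi_+,e^{iX}\psi_-\rangle
&=e^{-d^2/8\sigma^2}\,e^{-W(L,X)-w^2/2},\nonumber\\
\langle\psi_0,e^{iL/2}e^{iX}e^{iL/2}\psi_0\rangle
&=e^{-W(L,L)/2}\,e^{-W(L,X)-w^2/2}.
\end{align}
The ratio of these expressions is independent of $X$. By (\ref{AX}) it
equals $\max_XA_X$. Hence every finite linear combination $B$ of the
$e^{iX}$ satisfies
\begin{equation}
\langle\psi_+,B\psi_-\rangle=\big(\max_XA_X\big)\,
\langle e^{-iL/2}\psi_0,\,B\,e^{iL/2}\psi_0\rangle.
\end{equation}
Both vectors on the right have unit norm, so (\ref{bound}) holds for such
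$B$.

As the set of times varies, these $B$ form a $*$-algebra that generates
${\cal M}$. By Kaplansky's theorem \cite{br}, its unit ball is strongly
dense in the unit ball of ${\cal M}$. This proves (\ref{bound}) and hence
(\ref{main}).

The sufficiency of Gaussian operations is also known in fidelity problems
for Gaussian states \cite{oh,uhlmann}. In the present problem it applies
because (\ref{U}) places every nonlinear evolution in the algebra of the
free motion, while lenses reach the linear observables of that algebra.

The bound covers more than potentials. Let $V$ also act on an initially
uncorrelated auxiliary system, which may be read out along with the
position. Taking the expectation over that system turns any observable of
norm at most one into an element of the unit ball of ${\cal M}$. Thus
random external forces, and detectors or feedback coupled to the position,
cannot raise the visibility above (\ref{main}) on average over their
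records.

We turn to the role of memory. Put $g(\tau)=\sum_{\tau_l>\tau}u_l$ for
$\tau>0$ and $g=0$ for $\tau<0$. Let
$\hat g(\omega)=\int g\,e^{i\omega\tau}d\tau$. Then (\ref{Gs}) and
(\ref{CS}) become
\begin{equation}
S=\int|\hat g|^2d\Sigma,\qquad C=2\int\hat g\,\chi\,d\Sigma,\qquad
\chi(\omega)=\frac1\omega\tanh\frac{\hbar\omega}{2kT}. \label{spec}
\end{equation}
Here $d\Sigma$ is $\frac12\hbar\omega\coth(\hbar\omega/2kT)\,d\varrho$,
shared equally between $\pm\omega$. Any integrable $g$ of bounded
variation may be used in place of a step function. Indeed, its step
approximations satisfy $|\hat g|\le{\rm const}/(1+|\omega|)$ uniformly, so
dominated convergence applies.

The Schwarz inequality gives
\begin{equation}
\ell^2(t_0,t)\le\ell_{\rm eq}^2\equiv\int\chi^2d\Sigma
=\frac\hbar2\int\frac{d\varrho}{\omega}\tanh\frac{\hbar\omega}{2kT}
\le\frac{\hbar^2}{4mkT}. \label{leq}
\end{equation}
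By the formula of Hauke \emph{et al.} \cite{hauke}, $4\ell_{\rm eq}^2$ is
the quantum Fisher information of the complete equilibrium state for the
generator $x$.

\emph{For $T>0$ and any $t_0\ge0$, the limit $\ell(t_0,\infty)$ equals
$\ell_{\rm eq}$ if and only if}
\begin{equation}
\int_0^\infty\frac{\log{\rm Im}\,\alpha(\omega+i0^+)}{1+\omega^2}\,
d\omega=-\infty. \label{krein}
\end{equation}
Delta functions are omitted here, and the unit of frequency is immaterial.

For the proof we use the Szeg\H{o}--Krein theorem \cite{dym}. Let $\Delta$
be a finite measure whose absolutely continuous part has density
$\Delta'$. If $\int\log\Delta'\,d\omega/(1+\omega^2)=-\infty$, the
functions $e^{i\omega\tau'}$ with $\tau'>t_0$ span $L^2(\Delta)$.
Otherwise $\Delta'=|\Phi|^2$, where $\Phi$ has no zeros in the upper half
plane and lies in its Hardy space $H^2$. We take
$d\Delta=d\Sigma/(1+\omega^2)$, for which the first alternative is
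(\ref{krein}).

Suppose that (\ref{krein}) holds. The function $g=e^{-(\tau-\tau')}$ on
$\tau>\tau'>t_0$ has $u=0$ and $\hat g=e^{i\omega\tau'}/(1-i\omega)$.
These transforms span $L^2(\Sigma)$, so their combinations approximate
$\chi$. Since $\chi$ is real and even, the combinations may be taken real.
This gives equality in the Schwarz inequality in the limit.

Conversely, equality requires a sequence with $\hat g\to\chi$ in
$L^2(\Sigma)$. Each $\hat g$ is bounded and analytic in the upper half
plane. If (\ref{krein}) fails, $\chi\Phi$ is therefore the boundary value
of some $\Phi_1\in H^2$. The analytic function
$z\cosh(\hbar z/2kT)\Phi_1-\sinh(\hbar z/2kT)\Phi$ then has zero
nontangential limits almost everywhere. By Privalov's uniqueness theorem
\cite{koosis} it vanishes identically. At $z=i\pi kT/\hbar$ this forces
$\Phi=0$, a contradiction.

Condition (\ref{krein}) holds for finite baths and for sharp or
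exponential cutoffs. For these baths waiting costs nothing, provided that
arbitrarily strong lenses are allowed afterwards. It fails for the Ohmic
and single relaxation time models.

\section{The Ohmic Bath}

Let $\tilde\mu=\zeta=m\gamma$ and $\nu=2\pi kT/\hbar$. Define
\begin{equation}
K(\tau)=\left[\frac{2kT}{1-e^{-\nu\tau}}\right]^{1/2},\qquad
r(\tau)=\gamma\int_{\max(\tau,0)}^\infty
K(\tau')e^{\gamma(\tau-\tau')}d\tau', \label{Kr}
\end{equation}
with $K=(\hbar/\pi\tau)^{1/2}$ at $T=0$. Put
\begin{equation}
r_0=r(0),\qquad R(t_0)=\int_{-\infty}^{t_0}r^2d\tau,\qquad
J=\int_{-\infty}^{t_0}r\,e^{\gamma(\tau-t_0)}d\tau.
\end{equation}
\emph{For every temperature, slit width and waiting time,}
\begin{equation}
\ell^2(t_0,\infty)=\frac{\hbar^2}{4\zeta}\left[
\frac{2\gamma e^{-2\gamma t_0}}{r_0^2}
+\frac{(1-2\gamma Je^{-\gamma t_0}/r_0)^2}
{\zeta\sigma^2+R(t_0)-2\gamma J^2}\right]. \label{ohmic}
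\end{equation}

To derive this, introduce
\begin{equation}
\xi(\tau)=\frac1m\int_\tau^\infty e^{-\gamma(\tau'-\tau)}g(\tau')\,d\tau',
\qquad g=\zeta\xi-m\dot\xi. \label{xi}
\end{equation}
Here $d\varrho=2\gamma\,d\omega/[\pi m(\gamma^2+\omega^2)]$, and
$\dot G=e^{-\gamma|\tau|}/m$. Hence
\begin{equation}
C=\hbar\xi(0),\qquad
S=\zeta\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,
\hbar\omega\coth\frac{\hbar\omega}{2kT}\,|\hat\xi|^2.
\end{equation}

The noise spectrum has a Wiener--Hopf factorization. Euler's beta integral
gives
\begin{equation}
h(z)\equiv z\int_0^\infty e^{-z\tau}K(\tau)\,d\tau
=\sqrt{\hbar\nu}\,\frac{\Gamma(1+z/\nu)}{\Gamma(\frac12+z/\nu)},
\label{h}
\end{equation}
which becomes $\sqrt{\hbar z}$ at $T=0$. The reflection formula for
$\Gamma$ gives $|h(i\omega)|^2=\hbar\omega\coth(\hbar\omega/2kT)$. By
Parseval's theorem,
\begin{equation}
S=\zeta\int_{-\infty}^\infty\eta^2d\tau,\qquad
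\eta(\tau)=\int_0^\infty K(\tau')\,\dot\xi(\tau-\tau')\,d\tau'.
\label{eta}
\end{equation}
The value $\eta(\tau)$ depends only on earlier values of $\xi$.

Before $t_0$ we have $g=0$ for $\tau<0$ and $g=u$ for $\tau>0$. With
$\phi(\tau)=\min(e^{\gamma\tau},1)$, it follows that for $\tau\le t_0$
\begin{equation}
\zeta\xi=u\phi-be^{\gamma\tau},\qquad
\zeta\eta=ur-br_0e^{\gamma\tau}.
\end{equation}
The constants $u$ and $b$ are arbitrary, and so is the continuation of
$\xi$ beyond $t_0$.

The continuation can be chosen to make $\int_{t_0}^\infty\eta^2d\tau$
arbitrarily small. To see this, add to $\xi$ multiples of
$(\tau-\tau')e^{-\gamma(\tau-\tau')}$, supported on $\tau>\tau'\ge t_0$.
This changes $\eta$ by translates of the function with Laplace transform
$h(z)/(z+\gamma)^2$. That transform is an outer function in ${\rm
Re}\,z>0$, since $h(z)/\sqrt{z+\nu}$ and its reciprocal are bounded there.
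The Beurling--Lax theorem \cite{dym} states that the right translates of a
function with an outer transform span $L^2$ of the half line, which is
what we need. (A continuation problem of this type is solved in
\cite{dksw} by means of Rindler modes.)

We are left with
\begin{equation}
\ell^2(t_0,\infty)=\frac{\hbar^2}{4\zeta}\sup_{u,b}
\frac{(u-b)^2}{\zeta\sigma^2u^2
+\int_{-\infty}^{t_0}(ur-br_0e^{\gamma\tau})^2d\tau}.
\end{equation}
Set $b'=b-2\gamma Je^{-\gamma t_0}u/r_0$. The denominator becomes
$u^2(\zeta\sigma^2+R-2\gamma J^2)+b'^2r_0^2e^{2\gamma t_0}/2\gamma$.
Maximizing over $u$ and $b'$ gives (\ref{ohmic}).

We consider two limiting cases. With no waiting, $J=r_0/2\gamma$ and the
second term of (\ref{ohmic}) vanishes. Since $r_0=h(\gamma)$,
\begin{equation}
\ell^2(0,\infty)=\frac{\hbar^2}{4\pi mkT}
\left[\frac{\Gamma(\frac12+\hbar\gamma/2\pi kT)}
{\Gamma(1+\hbar\gamma/2\pi kT)}\right]^2. \label{gamma}
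\end{equation}
This approaches $\hbar^2/4mkT$ for $kT\gg\hbar\gamma$, and equals
$\hbar/2\zeta$ at $T=0$. The best zero-temperature visibility, over all
potentials and all durations, is thus
\begin{equation}
\sup A=\exp\left\{-\frac{d^2}{8\sigma^2+4\hbar/\zeta}\right\}.
\end{equation}
By contrast, the squared coherence length $\hbar^2/4\langle p^2\rangle$ of
the reduced equilibrium density matrix is zero for this bath, because
$\langle p^2\rangle$ diverges. That divergence is false decoherence in the
sense of \cite{unruh}, and (\ref{gamma}) needs no cutoff.

For long waiting times, $r^2-K^2$ is integrable at infinity and $J$ is
bounded. Comparing $R$ with the mean square displacement (\ref{Gs}), we
have, up to terms bounded in $t_0$,
\begin{equation}
\begin{array}{lll}
T>0:\quad&R=2kTt_0,\quad&\zeta s(t_0)=2kTt_0,\\[3pt]
T=0:&R=(\hbar/\pi)\log\gamma t_0,\quad&
\zeta s(t_0)=(2\hbar/\pi)\log\gamma t_0.
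\end{array} \label{long}
\end{equation}
Now take narrow slits, $\sigma\to0$. The best potential gives
$-\log A=(\zeta d^2/2\hbar^2)[R+O(1)]$. A direct measurement at time $t_0$
gives the same expression with $\zeta s$ in place of $R$.

At $T>0$, therefore, no potential applied afterwards can reduce the decay
rate $\zeta kTd^2/\hbar^2$. At $T=0$ the decay is a power law, as is known
for the free particle \cite{sinha}. Apart from factors bounded above and
below,
\begin{equation}
A_{V=0}\asymp(\gamma t_0)^{-\zeta d^2/\pi\hbar},\qquad
\sup_VA\asymp(\gamma t_0)^{-\zeta d^2/2\pi\hbar}.
\end{equation}
Exactly half of the zero-temperature exponent can be undone.

\section{Presence of an Initial Trap}

We now let the initial state be $\rho\propto\exp[-(H_0+V_0(x))/kT]$. We
assume only that $V_0$ is continuous and bounded below, with
$\int e^{-V_0/kT}dx<\infty$. This state is not Gaussian, so a different
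method is needed. We take a finite bath and $T>0$, and discuss limits
afterwards.

After the slits, the total potential $V$ acts at the times of a set
$\Theta\subset[0,t]$ that contains $t$. The algebra ${\cal M}$ is built
from these times. A trap left in place corresponds to $\Theta=[0,t]$ and
$V=V_0$. Release from the trap corresponds to $\Theta=\{t\}$.

The position $y$ of the slits now matters. Put $f_\pm=f(x-y\mp d/2)$ and
$I_y(x')={\rm Tr}[\rho f_+\delta(x'-x_V)f_-]$. The transmission
$\frac12{\rm Tr}[\rho(f_+^2+f_-^2)]$ is a probability density in $y$. The
visibility averaged with this density is
\begin{equation}
\bar A=\int dy\int dx'\,|I_y(x')|,
\end{equation}
which reduces to $A$ for a free particle. The potential $V$ may depend on
$y$.

Let $Q_n,P_n,\Omega_n$ describe the normal modes of $H_0$, with unit
masses and $x=\sum_nc_nQ_n$. The mode with $\Omega_0=0$ is the rigid
translation of particle and bath. Each $Z$ is invariant under this
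translation, so it has the form
\begin{equation}
Z=\sum_nz_nP_n+\sum_je_j(q_j-x).
\end{equation}
Define
\begin{equation}
S_*=\sum_nE_nz_n^2+\sum_j\Lambda_je_j^2,\quad
E_n=\frac{\hbar\Omega_n}{2}\coth\frac{\hbar\Omega_n}{2kT},\quad
\Lambda_j=\frac{\hbar}{2m_j\omega_j}\coth\frac{\hbar\omega_j}{2kT}.
\end{equation}
Thus the momenta fluctuate as for a free particle, and the bath
coordinates as for a clamped one. In the classical limit $S_*=S$.

\emph{For every trap $V_0$ and every subsequent potential $V$,}
\begin{equation}
\bar A\le\exp\left\{-\frac{d^2}{8(\sigma^2+\ell_*^2)}\right\},\qquad
\ell_*^2=\sup_{X:\ \tau_l\in\Theta}\frac{C^2}{4S_*}. \label{trap}
\end{equation}
\emph{The length $\ell_*$ depends on neither potential.}

The proof has three steps. We construct a record $Y$ of the initial
position that no potential can disturb, bound its error in an arbitrary
trap, and deduce (\ref{trap}).

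\emph{(i) The record.} Represent $\rho$ by the positive wave function
$\Psi({\bf q},{\bf q}')=\langle{\bf q}|\rho^{1/2}|{\bf q}'\rangle$, where
${\bf q}=(x,q_1,q_2,\dots)$. Primed operators act on ${\bf q}'$.

The form $S_*$ is positive definite on the finite-dimensional space of the
$Z$ with times in $\Theta$. That space therefore contains an element, with
coefficients $\bar z_n,\bar e_j$, such that for every $Z$ in it
\begin{equation}
\sum_nE_n\bar z_nz_n+\sum_j\Lambda_j\bar e_je_j=\frac C2,
\quad\text{and then}\quad
\sum_nE_n\bar z_n^2+\sum_j\Lambda_j\bar e_j^2=\ell_*^2. \label{riesz}
\end{equation}
Let $D=D_q+D_p$, where
\begin{align}
D_q&=\frac2\hbar\sum_nE_n\bar z_n
\left(Q_n-Q_n'\,{\rm sech}\frac{\hbar\Omega_n}{2kT}\right),\nonumber\\
D_p&=-\frac2\hbar\sum_j\Lambda_j\bar e_j
\left(p_j+p_j'\,{\rm sech}\frac{\hbar\omega_j}{2kT}\right).
\end{align}
Then $[D,x]=0$, and (\ref{riesz}) gives $[D,Z]=iC=[x,Z]$. Hence $Y=x-D$
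commutes with $x$ and with ${\cal M}$.

\emph{(ii) The error of the record.} We claim that, for all real
$\lambda$,
\begin{equation}
\|e^{\lambda D/2}\Psi\|^2\le e^{\lambda^2\ell_*^2/2}. \label{dom}
\end{equation}
Since $[D_q,D_p]$ is an imaginary number, $e^{\lambda D/2}$ equals
$e^{\lambda D_q/2}e^{\lambda D_p/2}$ up to a phase. The estimates below
also justify this continuation from imaginary $\lambda$.

The operator $e^{\lambda D_p/2}$ shifts $(q_j,q_j')$ by
$i\lambda\Lambda_j\bar e_j(1,{\rm sech}\,\vartheta_j)$, where
$\vartheta_j=\hbar\omega_j/2kT$. Apply the Feynman--Kac formula to the
coordinate $x$ alone. It expresses $\Psi$ as a positive mixture of
products of forced-oscillator kernels. Whatever the path of $x$, the
exponent of the $j$th kernel is
\begin{equation}
-\frac{m_j\omega_j}{2\hbar\sinh\vartheta_j}
\left[(q_j^2+q_j'^2)\cosh\vartheta_j-2q_jq_j'\right]
+\text{real terms of lower degree}. \label{mehler}
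\end{equation}
The imaginary shift multiplies the modulus of this kernel by
$\exp(\lambda^2\Lambda_j\bar e_j^2/4)$. We thus have the pointwise bound
\begin{equation}
|e^{\lambda D_p/2}\Psi|^2\le
\exp\Big(\frac{\lambda^2}2\sum_j\Lambda_j\bar e_j^2\Big)\Psi^2.
\label{pbound}
\end{equation}

For $D_q$ we adapt the Gaussian domination argument of Fr\"ohlich, Simon
and Spencer \cite{fss}. Take $M$ even and $\epsilon=1/MkT$. On closed
chains ${\bf q}_0,\dots,{\bf q}_M={\bf q}_0$, consider the measure
\begin{equation}
d{\cal P}=\prod_{l=0}^{M-1}
\langle{\bf q}_l|e^{-\epsilon H_0}|{\bf q}_{l+1}\rangle\,d{\bf q}_l.
\end{equation}
It is Gaussian, apart from being flat along rigid translations of the
chain.

Evaluate $D_q$ at ${\bf q}={\bf q}_0$ and ${\bf q}'={\bf q}_{M/2}$. It is
invariant under rigid translations. The analogue of (\ref{mehler}) for the
normal modes shows that the brackets in $D_q$ are independent, with
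variances $\hbar^2/4E_n$, including $n=0$. So $D_q$ has variance
$\sum_nE_n\bar z_n^2$. Completing the square shifts the chain, and for
certain real numbers $\delta_l$ we get
\begin{equation}
\int d{\cal P}\,e^{\lambda D_q}\prod_le^{-\epsilon V_0(x_l)}
=\exp\Big(\frac{\lambda^2}2\sum_nE_n\bar z_n^2\Big)\,
{\rm Tr}\prod_lO(\delta_l), \label{shift}
\end{equation}
where
$O(\delta)=e^{-\epsilon H_0/2}e^{-\epsilon V_0(x+\delta)}e^{-\epsilon H_0/2}$.

Because $H_0$ is translation invariant, each $O(\delta)$ is unitarily
equivalent to the positive operator $O(0)$. H\"older's inequality for
traces therefore bounds the trace in (\ref{shift}) by ${\rm Tr}\,O(0)^M$.

Now write both sides as integrals over continuous loops and let
$M\to\infty$. On the left we use Fatou's lemma. On the right, convexity
gives $\prod_le^{-\epsilon V_0(x_l)}\le M^{-1}\sum_le^{-V_0(x_l)/kT}$.
These majorants converge pointwise, and they and their limit all have the
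same finite integral. Hence ${\rm Tr}\,O(0)^M$ tends to the partition
function, and
\begin{equation}
\int e^{\lambda D_q}\Psi^2\,d{\bf q}\,d{\bf q}'\le
\exp\Big(\frac{\lambda^2}2\sum_nE_n\bar z_n^2\Big).
\end{equation}
Together with (\ref{pbound}) and (\ref{riesz}), this proves (\ref{dom}).

\emph{(iii) The visibility.} Let $B\in{\cal M}$ with $\|B\|\le1$. Since
$Y$ commutes with $B$,
\begin{equation}
|\langle f_+\Psi,Bf_-\Psi\rangle|\le
\|e^{-\lambda(Y-y)/2}f_+\Psi\|\;\|e^{\lambda(Y-y)/2}f_-\Psi\|.
\end{equation}
Since $Y=x-D$ commutes with $x$, a Gaussian integration gives
\begin{equation}
\int dy\,\|e^{\mp\lambda(Y-y)/2}f_\pm\Psi\|^2
=e^{-\lambda d/2+\lambda^2\sigma^2/2}\,\|e^{\pm\lambda D/2}\Psi\|^2.
\end{equation}
The Schwarz inequality in $y$ and (\ref{dom}) now yield
$\bar A\le\exp[-\lambda d/2+\lambda^2(\sigma^2+\ell_*^2)/2]$. The choice
$\lambda=d/[2(\sigma^2+\ell_*^2)]$ proves (\ref{trap}).

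To apply the bound, we express $S_*$ through the memory function. The
normal mode expansion gives $z_n=c_n{\rm Re}\,\hat g(\Omega_n)$ and
$d\varrho=\sum_nc_n^2\delta(\omega-\Omega_n)\,d\omega$. In the
initial-value form of the Langevin equation \cite{kac}, the coordinates
enter through the force $\sum_jm_j\omega_j^2(q_j-x)\cos\omega_j\tau$.
Hence $e_j=m_j\omega_j^2\,\xi_c(\omega_j)$, where
$\xi_c(\omega)=\sum_lu_l\int_0^{\tau_l}G(\tau_l-\tau)\cos\omega\tau\,d\tau$.
It follows that
\begin{equation}
S_*=\int({\rm Re}\,\hat g)^2d\Sigma+\frac\hbar\pi\int_0^\infty d\omega\,
{\rm Re}\,\tilde\mu(\omega+i0^+)\,\omega\coth\frac{\hbar\omega}{2kT}\,
\xi_c^2. \label{Sstar}
\end{equation}

Only ${\rm Re}\,\hat g$ contributes to $C$ in (\ref{spec}), so the first
term of (\ref{Sstar}) gives $\ell_*\le\ell_{\rm eq}$. This constant is
sharp. A finite bath satisfies (\ref{krein}), so lenses realize an $X$
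with $\ell_X$ arbitrarily close to $\ell_{\rm eq}$. Apply (\ref{ident}) to
the multiple $-CdX/4\sigma^2w^2$, in a harmonic trap whose stiffness tends
to zero. This gives $\liminf\bar A\ge A_X$. Therefore, \emph{for every
finite bath and $T>0$,}
\begin{equation}
\sup_{V_0,\,V,\,t}\bar A
=\exp\left\{-\frac{d^2}{8(\sigma^2+\ell_{\rm eq}^2)}\right\}.
\label{all}
\end{equation}

The quantity $\bar A$ is lower semicontinuous under weak convergence of
the interference terms. The bounds therefore pass to any continuum limit
in which these terms and the spectral integrals converge. For the bound
with $\ell_{\rm eq}$, no order of limits needs to be specified. For the
finer bound (\ref{trap}), we first apply the potential in finitely many
impulses, then take the limits of the bath and of $T$, and finally let the
time step tend to zero. For a fixed finite set of times $\ell_*$
converges, because the first term of (\ref{Sstar}) is nondegenerate when
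the spectrum is continuous. The following two Ohmic results are meant in
this sense.

For release from the trap, $\ell_*^2=\hbar^2G(t)^2/4S_*$, with
\begin{equation}
S_*=\frac{s(2t)}4+\frac{\hbar\gamma^2}{\pi\zeta}\int_0^\infty d\omega\,
\omega\coth\frac{\hbar\omega}{2kT}\left[
\frac{(\gamma/\omega)\sin\omega t-\cos\omega t+e^{-\gamma t}}
{\gamma^2+\omega^2}\right]^2.
\end{equation}
On expanding the square, the $\sin^2\omega t$ term gives $s(2t)/4+O(1)$,
and the other terms are bounded in $t$. Thus $S_*=s(2t)/2+O(1)$. By
(\ref{long}), the bound for narrow slits and long times is
\begin{equation}
\bar A\le{\rm const}\times
\begin{cases}
e^{-\zeta kTd^2t/\hbar^2},&T>0,\\
(\gamma t)^{-\zeta d^2/2\pi\hbar},&T=0,
\end{cases}
\end{equation}
with constants independent of the trap. At $T>0$, no trap gives a smaller
decay rate than the free particle.

Finally, let the potential act throughout $[0,t]$. At $T=0$ the Ohmic
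$\ell_{\rm eq}$ is infinite. Nevertheless, at every temperature,
\begin{equation}
\ell_*^2\le\frac\hbar\zeta
\left[1+\frac1\pi\log(1+\pi\gamma t)\right]. \label{log}
\end{equation}

To prove this, keep only the first term of (\ref{Sstar}) and replace
$\coth$ by $1$. We use $K$, $r$ and $R$ at $T=0$. The function
${\rm Re}\,\hat g$ is the transform of the even part $g_e$ of $g$. Form
$\xi_e$ from $g_e$ as in (\ref{xi}), and put
$\eta_e(\tau)=-\int_0^\infty K(\tau')\dot\xi_e(\tau+\tau')\,d\tau'$. This
vanishes for $\tau>t$, and the time reverse of (\ref{eta}) gives
$S_*\ge\zeta\int\eta_e^2d\tau$.

The convolution of $K$ with itself is the constant $\hbar$. Hence
$\hbar\xi_e(\tau)=\int_0^\infty K(\tau')\eta_e(\tau+\tau')\,d\tau'$. An
integration by parts now gives
\begin{equation}
C=\frac\hbar m\int g_e\,e^{-\gamma|\tau|}d\tau
=2\hbar\int\xi_e\,\dot\phi\,d\tau=2\int_{-\infty}^t\eta_e\,r\,d\tau.
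\end{equation}
By the Schwarz inequality, $\ell_*^2\le R(t)/\zeta$. Negative times
contribute $\hbar/2$ to $R$. For $\tau>0$ we have
$r^2\le\min(\hbar\gamma,\hbar/\pi\tau)$, because $K$ decreases.
Integration, with $\frac12+\frac1\pi<1$, gives (\ref{log}).

\section{Conclusion}

The commutator and the mean square displacement of the free particle
determine the largest visibility attainable with any potential.
Equation~(\ref{main}) holds for arbitrary memory, temperature, separation
and time, and the free-particle attenuation formula is its special case.
It also gives an operational meaning to irreversible decoherence, namely
the loss that no later potential can repair. For the Ohmic bath, this is
the whole of the thermal decay rate and half of the zero-temperature
exponent.

An anharmonic trap in the initial state cannot raise the mean visibility
above (\ref{all}). With Ohmic friction, even at $T=0$, it allows the
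squared coherence length to grow at most logarithmically with the duration
of the experiment.

These results give the best visibility over all potentials, and do not
give the pattern in a specified anharmonic potential. The strength of the
lenses is unrestricted, so the optimum at bounded strength remains open.
We have also not shown that the zero-temperature bounds of Sec.~VI are
attained by any trap.

\end{document}
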